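\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\begin{abstract}
By a theorem of Wu and Zhang, a finitely generated noetherian Hopf algebra satisfying a polynomial identity (PI) is Gorenstein. We prove this for \emph{braided} Hopf algebras, without assuming finite generation and with no finiteness condition on the base or on the bosonization. We require only that the base has a bijective antipode or acts locally finitely. The resulting algebras are Auslander--Gorenstein and have a one-dimensional dualizing module. More generally, every noetherian PI quantum homogeneous space of a Hopf algebra with bijective antipode is Auslander--Gorenstein. Under the same condition on the base, we also show that a braided Hopf algebra of finite uniform dimension has a bijective antipode.
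\end{abstract}

\title{Duality for noetherian PI braided Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

For a noetherian Hopf algebra $H$ over a field $\bk$, the behaviour of the functor $\RHom_H(-,H)$ on finite-dimensional modules is governed by its value on the trivial module $\bk$. The Brown--Goodearl conjecture \cite{BG} predicts that this value is one-dimensional and that $H$ has finite injective dimension, in other words that $H$ is Artin--Schelter (AS) Gorenstein. Wu and Zhang \cite{WZ} proved this for affine Hopf algebras satisfying a polynomial identity, building on the homological theory of PI rings due to Stafford and Zhang \cite{SZ}.

This paper is concerned with the same problem for a \emph{braided} Hopf algebra $R$, that is, a Hopf algebra in the category of Yetter--Drinfeld modules over an ordinary Hopf algebra $K$. Examples are Hopf superalgebras and Nichols algebras. The usual way to study $R$ is through its bosonization $R\#K$, which is an ordinary Hopf algebra. However, $R\#K$ need not inherit any finiteness property from $R$. Nor can one copy the arguments for ordinary Hopf algebras, since the tensor product of two $R$-modules carries no natural $R$-module structure.

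The case where $R\#K$ is itself noetherian and PI is treated in \cite[Theorem 1.2(2)]{Br}. The closing section of \cite{Br} raises two questions about the general case. The first asks whether the antipode of $R$ is bijective whenever $R$ has finite left or right uniform dimension, provided that $K$ has a bijective antipode or acts locally finitely. For $K=\bk$ this is a theorem of Sciandra. The second asks whether a noetherian PI braided Hopf algebra must be Auslander--Gorenstein and AS-Gorenstein when its bosonization is not noetherian. For affine $R$ there is an AS-Gorenstein theorem of Wu and Zhu. (We quote these two theorems from \cite{Br}, and do not use them.) In what follows we keep the proviso on $K$.

Our first result, Theorem \ref{thm:antipode}, gives a positive answer to the question on the antipode. Our main result, Theorem \ref{thm:main}, states that every noetherian PI braided Hopf algebra $R$ is Auslander--Gorenstein and AS-Gorenstein. If $d$ is its injective dimension, then $\Ext^i_R(-,R)$ vanishes on finite-dimensional modules for $i\neq d$ and is a duality on them for $i=d$. We also prove that $R$ is affine if $K$ acts locally finitely. In that case, and also whenever $\bk$ is uncountable, all simple $R$-modules are finite-dimensional, so that the duality applies to all of them. Two related points that we do not settle are stated in Remark \ref{rem:open}.

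Most of the argument uses only that $R$ is a coideal subalgebra of $R\#K$ over which the latter is faithfully flat. Such subalgebras are known as quantum homogeneous spaces; their duality theory was studied by Kr\"ahmer \cite{Kr}. Accordingly, we show (Theorem \ref{thm:qhs}) that any noetherian PI quantum homogeneous space $B$ is Auslander--Gorenstein, however large the ambient Hopf algebra may be. The proof has two steps. First, the injective dimension of $B$ is finite as soon as a single nonzero finite-dimensional module embeds into a module of finite projective dimension. This kind of argument is familiar from the cohomology of infinite groups, cf.\ \cite{Far,Ike,GG}. Second, such an embedding is found at the generic point of an associated prime of $B$, which becomes a finite-dimensional module after an extension of the ground field.

Section \ref{sec:rec} collects standard facts on bosonization and PI rings. The antipode is dealt with in Section \ref{sec:antipode}. Section \ref{sec:qhs} contains the criterion for finite injective dimension, and Section \ref{sec:PI} applies it in the PI case. In Section \ref{sec:braided} we return to braided Hopf algebras and prove the main theorem. We end with two examples.

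\subsection{Notation and conventions}
The ground field $\bk$ is arbitrary, and unadorned tensor products are over $\bk$. An algebra is \emph{affine} if it is finitely generated and \emph{noetherian} if it is both left and right noetherian. For a field extension $F$ of $\bk$ we put $B_F=B\otimes F$. The structure maps of a Hopf algebra are $\Delta$, $\epsilon$ and $S$, and we write $\Delta(h)=h_1\otimes h_2$. For a subalgebra $A$ we put $A^+=A\cap\ker\epsilon$. A \emph{left coideal} of $H$ is a subspace $W$ with $\Delta(W)\subset H\otimes W$; it is the union of its finite-dimensional left coideals.

A ring $R$ is \emph{weakly finite} if every surjective endomorphism of a finitely generated free module is injective; this notion is left-right symmetric. A module has \emph{finite uniform dimension} if it contains no infinite direct sum of nonzero submodules. An injective endomorphism of such a module has essential image. A ring of finite left or right uniform dimension is weakly finite.

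Let $B$ be noetherian. The \emph{grade} of a finitely generated module $X$ is
\[
j(X)=\inf\{i:\Ext^i_B(X,B)\ne0\}.
\]
Suppose that $B$ has finite injective dimension $d$ on both sides. It is \emph{Auslander--Gorenstein} if $j(N)\ge i$ for every finitely generated left or right module $X$ and every submodule $N\subset\Ext^i_B(X,B)$. If $B$ is augmented, it is \emph{AS-Gorenstein} if, on both sides, $\Ext^i_B(\bk,B)$ vanishes for $i\ne d$ and is one-dimensional for $i=d$. We then call $\Ext^d_B(\bk,B)$ the \emph{dualizing module}.

Whenever the left and right injective dimensions of $B$ are finite, finitely generated modules satisfy biduality:
\begin{equation}\label{eq:bidual}
X\simeq\RHom_B(\RHom_B(X,B),B).
\end{equation}

\section{Recollection: bosonization and PI rings}\label{sec:rec}

\subsection{Braided Hopf algebras}
Let $K$ be a Hopf algebra. A \emph{braided Hopf algebra over $K$} is a Hopf algebra $R$ in the category of left-left Yetter--Drinfeld modules over $K$. We write $g\cdot r$ for the action, $r_{-1}\otimes r_0$ for the coaction, and $r^1\otimes r^2$ for the comultiplication of $R$.

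The bosonization $H=R\#K$ \cite{Rad,Maj} is an ordinary Hopf algebra. It contains $R$ as a subalgebra and $K$ as a Hopf subalgebra, the multiplication $R\otimes K\to H$ is bijective, and
\begin{equation}\label{eq:boson}
gr=(g_1\cdot r)g_2,\qquad
\Delta_H(r)=r^1(r^2)_{-1}\otimes(r^2)_0,\qquad
S_H(rg)=S_K(r_{-1}g)S_R(r_0)
\end{equation}
for $r\in R$ and $g\in K$. In particular, $R$ is a left coideal subalgebra of $H$. The formula $\pi(rg)=\epsilon(r)g$ defines a Hopf algebra projection $\pi\colon H\to K$, and
\begin{equation}\label{eq:coinv}
R=\{h\in H: h_1\otimes\pi(h_2)=h\otimes1\}.
\end{equation}
Conversely, for any Hopf algebra $H$ with a projection onto a Hopf subalgebra $K$, formula \eqref{eq:coinv} defines, functorially, a braided Hopf algebra over $K$ with bosonization $H$ \cite{Rad}.

Suppose that $S_K$ is bijective. Then
\begin{equation}\label{eq:commute}
rg=g_2\,(S^{-1}(g_1)\cdot r),
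\end{equation}
and the multiplication $K\otimes R\to H$ is also bijective. Thus $H$ is a free $R$-module on either side. The map $r\otimes g\mapsto r_{-1}g\otimes r_0$ is bijective as well, so \eqref{eq:boson} shows that $S_H$ is bijective if and only if $S_R$ is.

We shall need two facts about an ordinary Hopf algebra $H$. If $S$ is injective, then $H$ embeds into the colimit $\widehat H$ of the system $H\xrightarrow{S^2}H\xrightarrow{S^2}\cdots$. This is a Hopf algebra with bijective antipode, and $\widehat H=\bigcup_m S^{-m}(H)$; cf.\ \cite{Sch}. Next, every finite-dimensional subcoalgebra is spanned by the entries of a \emph{multiplicative matrix} $u=(u_{ij})$, meaning that $\Delta(u_{ij})=\sum_l u_{il}\otimes u_{lj}$ and $\epsilon(u_{ij})=\delta_{ij}$. If $S$ is bijective, the transpose of $u$ is invertible:
\begin{equation}\label{eq:transpose}
(u^t)^{-1}=S^{-1}(u)^t.
\end{equation}

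\subsection{PI rings}\label{ss:PI}
Let $P$ be a prime ideal of a PI algebra $B$. Denote by $Z$ the centre of $B/P$ and by $L$ the fraction field of $Z$. Posner's theorem states that
\[
Q=(B/P)\otimes_ZL
\]
is a finite-dimensional central simple $L$-algebra containing $B/P$. Kaplansky's theorem states that $B/P=Q$ if $P$ is the annihilator of a simple module. Both can be found in \cite[Chapter 13]{MR}. We will use the following standard form of noetherian induction.

\begin{lem}\label{lem:induction}
Let $B$ be a noetherian PI algebra. Let $\cX$ be a class of finitely generated right $B$-modules which contains $0$ and is closed under extensions and direct summands. Suppose that, for every prime $P$, the module $B/P$ lies in $\cX$ provided that all finitely generated modules with annihilator strictly containing $P$ do. Then $\cX$ contains every finitely generated right module.
\end{lem}

\begin{proof}
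Otherwise, let $P$ be maximal among the ideals that annihilate some finitely generated $X\notin\cX$. If $I_1I_2\subset P$ for ideals $I_1,I_2\supsetneq P$, then $XI_1$ and $X/XI_1$ lie in $\cX$, which is impossible. So $P$ is prime, and $B/P\in\cX$ by assumption.

As $Q$ is simple artinian, $X^n\otimes_ZL$ is a free $Q$-module for some $n\ge1$. After clearing denominators, we can choose a basis coming from $X^n$. It generates a free $B/P$-submodule of $X^n$, and the quotient is killed by a nonzero element of $Z$. Hence $X^n\in\cX$, a contradiction.
\end{proof}

\section{Antipodes of braided Hopf algebras}\label{sec:antipode}

Let $R$ be a braided Hopf algebra over $K$ and put $H=R\#K$. We start with injectivity of the antipode. For $K=\bk$ the next lemma is due to Skryabin \cite{Sk}.

\begin{lem}\label{lem:inj}
If $R$ is weakly finite and $S_K$ is injective, then $S_H$ is injective.
\end{lem}

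\begin{proof}
Let $C\subset H$ be a finite-dimensional subcoalgebra and $N=C\cap\ker S_H$. Then $N$ is a coideal of $C$, so $E=(C/N)^*$ is a subalgebra of $C^*$. In the convolution algebra $\Hom(C,H)=C^*\otimes H$, the maps vanishing on $N$ form the subalgebra $E\otimes H$. It contains $S_H$. It also contains $\pi$, because $S_K\pi=\pi S_H$ and $S_K$ is injective.

The maps
\[
\alpha(h)=h_1S\pi(h_2),\qquad \beta(h)=\pi(h_1)S(h_2)
\]
are convolution inverse to each other, and they take values in $R$ by \eqref{eq:coinv}. Moreover $\beta\in E\otimes R$. Left multiplication by $\beta$ is therefore an automorphism of the free right $R$-module $C^*\otimes R$ that maps $E\otimes R$ into itself. The induced endomorphism of $(C^*/E)\otimes R$ is surjective, hence injective. Since $\beta*\alpha=1$ lies in $E\otimes R$, so does $\alpha$. Thus the inclusion $C\to H$, which equals $\alpha*\pi$, vanishes on $N$, and $N=0$.
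\end{proof}

We now name the assumption on the base.

\begin{hyp}[K]
The antipode of $K$ is bijective, or $R$ is the union of its finite-dimensional $K$-submodules.
\end{hyp}

For weakly finite $R$, the second alternative reduces to the first.

\begin{lem}\label{lem:base}
Suppose that $R$ is weakly finite and that $K$ acts on it locally finitely. Then $R$, with the same structure maps, is a braided Hopf algebra over a Hopf algebra that has a bijective antipode and acts locally finitely.
\end{lem}

\begin{proof}
The intersection of the annihilators of all finite-dimensional $K$-modules is a Hopf ideal, and it acts on $R$ by zero. Dividing by it, we may assume that $K$ embeds into a product of finite-dimensional algebras. Then $K$ is weakly finite. Lemma \ref{lem:inj}, applied first to $K$ over the base $\bk$ and then to $R$ over $K$, shows that $S_K$ and $S_H$ are injective.

The projection $\pi$ extends to a projection $\widehat H\to\widehat K$. Hence $\widehat H=\widehat R\#\widehat K$ for a braided Hopf algebra $\widehat R\supset R$ over $\widehat K$. It suffices to prove that each finite-dimensional $K$-submodule $W\subset R$ is stable under $\widehat K$.

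Let $T=\{g\in\widehat K:g\cdot W\subset W\}$, a subalgebra containing $K$. An $n\times n$ matrix over $T$ that is invertible over $\widehat K$ acts injectively on $W^n\subset\widehat R^n$, hence bijectively. So its inverse has entries in $T$. By \eqref{eq:transpose}, the inclusion $S^{-m}(K)\subset T$ implies $S^{-m-1}(K)\subset T$. Therefore $T=\widehat K$.
\end{proof}

The following lemma allows us to remove denominators. It will be used again in Section \ref{sec:PI}.

\begin{lem}\label{lem:denom}
Let $G$ be a Hopf algebra with bijective antipode and $A\subset G$ a subalgebra such that $\Delta(A)\subset A'\otimes A$ for a subspace $A'\subset G$. Let $W\subset G$ be a left coideal. If $xW\subset A$ for some nonzero $x\in A$, then $W\subset S(A')A$.
\end{lem}

\begin{proof}
Put $I=\{x\in A:xW\subset A\}$. For $x\in I$ and $w\in W$ we have
\[
x_1\otimes x_2w=(xw_2)_1S^{-1}(w_1)\otimes(xw_2)_2\in G\otimes A.
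\]
It follows that $\Delta(I)\subset A'\otimes I$. The counit does not vanish on a nonzero left coideal, so we can choose $x\in I$ with $\epsilon(x)=1$. Then $w=S(x_1)\,x_2w\in S(A')A$ for every $w\in W$.
\end{proof}

\begin{theorem}\label{thm:antipode}
Let $R$ be a braided Hopf algebra satisfying Hypothesis {\rm(K)}. If $R$ has finite uniform dimension as a left or as a right module over itself, then $S_R$ is bijective.
\end{theorem}

\begin{proof}
The ring $R$ is weakly finite. By Lemma \ref{lem:base} we may assume that $S_K$ is bijective, and by Lemma \ref{lem:inj} we have $H\subset\widehat H$. It suffices to prove that $W=S^{-1}(C)$ lies in $H$ for each finite-dimensional subcoalgebra $C\subset H$.

Let $u$ be a multiplicative $n\times n$ matrix spanning $C$, and put $\kappa=\pi(u)$. The matrix $\kappa^t$ is invertible over $K$. The entries of
\[
v=(\kappa^t)^{-1}u^t
\]
have the form $S^{-1}\pi(h_2)h_1$ with $h\in C$. They lie in $R$ by \eqref{eq:coinv}, since
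\[
(\id\otimes\pi)\Delta\big(S^{-1}\pi(h_2)h_1\big)
=S^{-1}\pi(h_4)h_1\otimes S^{-1}\pi(h_3)\pi(h_2)
=S^{-1}\pi(h_2)h_1\otimes1.
\]
So $v$ is a matrix over $R$ that is invertible over $\widehat H$. By \eqref{eq:transpose}, the space $W$ is spanned by the entries of $v^{-1}(\kappa^t)^{-1}$.

Suppose that $R$ has finite left uniform dimension. Right multiplication by $v$ is an injective endomorphism of the module of rows $R^n$, so its image is essential. For each standard basis row $e_i$, the left ideal $\{x\in R:xe_i\in R^nv\}$ is then essential. Choose $x\ne0$ in the intersection of these left ideals. The matrix $xv^{-1}$ has entries in $R$, so $xW\subset H$. Lemma \ref{lem:denom}, with $G=\widehat H$ and $A=A'=H$, gives $W\subset H$.

Suppose that $R$ has finite right uniform dimension. The entries of $(\kappa^t)^{-1}$ lie in the finite-dimensional subcoalgebra $D=S^{-1}\pi(C)$ of $K$. By \eqref{eq:boson} and \eqref{eq:commute}, $M=RD=DR$ is an $R$-subbimodule of $H$, free of finite rank on the right. Left multiplication by $v$ is an injective endomorphism of the right module of columns $M^n$, so its image is essential. As before, there is a nonzero $x\in R$ such that every column of $(\kappa^t)^{-1}x$ lies in $vM^n$. Hence $Wx\subset H$. Since $W$ is a subcoalgebra, Lemma \ref{lem:denom} applies to $G=\widehat H^{\mathrm{op},\mathrm{cop}}$ and again gives $W\subset H$.
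\end{proof}

\section{Duality for quantum homogeneous spaces}\label{sec:qhs}

\begin{defi}
A \emph{quantum homogeneous space} is a left coideal subalgebra $B$ of a Hopf algebra $H$ with bijective antipode such that $H$ is faithfully flat as a left and as a right $B$-module.
\end{defi}

Fix such a pair $B\subset H$. Faithful flatness will be used only through the injectivity of the maps $X\to H\otimes_BX$ and $Y\to Y\otimes_BH$ for left modules $X$ and right modules $Y$. The pair $B^{\mathrm{op}}\subset H^{\mathrm{op}}$ is again a quantum homogeneous space, so every statement below has a counterpart on the other side. The same is true of $B_F\subset H_F$ over any field extension $F$.

For a left $H$-module $M$ and a left $B$-module $N$, the formula $b(m\otimes n)=b_1m\otimes b_2n$ makes $M\otimes N$ a left $B$-module. The next lemma is the usual untwisting isomorphism; for $B=H$ see, for example, \cite[Section 3]{LT}.

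\begin{lem}\label{lem:free}
For a left $H$-module $M$, the $B$-module $M\otimes B$ is free of rank $\dim M$. Consequently, the projective dimension of $M\otimes N$ does not exceed that of $N$.
\end{lem}

\begin{proof}
The map $m\otimes b\mapsto b_1m\otimes b_2$ carries the action on the second factor to the diagonal action. Its inverse is $m\otimes b\mapsto S^{-1}(b_1)m\otimes b_2$. For the last claim, tensor a projective resolution of $N$ with $M$.
\end{proof}

\begin{lem}\label{lem:trivial}
For every nonzero finite-dimensional left $B$-module $N$, there is a left $H$-module $M$ such that the trivial module $\bk$ embeds into $M\otimes N$.
\end{lem}

\begin{proof}
The dual $N^*$ is a right $B$-module. Let $M=N^*\otimes_BH$, with $h\in H$ acting through right multiplication by $S^{-1}(h)$. Let $(n_i)$ and $(f_i)$ be dual bases of $N$ and $N^*$. Since $N^*$ embeds into $M$, the element $\theta=\sum_i(f_i\otimes1)\otimes n_i$ is nonzero. For $b\in B$,
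\[
b\theta=\sum_i\big(f_i\otimes S^{-1}(b_1)\big)\otimes b_2n_i
=\sum_i\big(f_ib_2\otimes S^{-1}(b_1)\big)\otimes n_i
=\epsilon(b)\theta.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:criterion}
Let $B$ be a noetherian quantum homogeneous space and $Y$ a finitely generated right $B$-module of finite grade $e$. If $\Ext^e_B(Y,B)$ has a nonzero finite-dimensional submodule $N$, then the right injective dimension of $B$ equals $e$.
\end{prop}

\begin{proof}
Dualize a resolution of $Y$ by finitely generated free modules. Since $j(Y)=e$, this gives an exact sequence of left modules
\[
0\to P^0\to\cdots\to P^e\to C\to0
\]
with the $P^i$ free and $\Ext^e_B(Y,B)\subset C$. So $N$ embeds into a module $C$ of projective dimension at most $e$.

Choose $M$ as in Lemma \ref{lem:trivial}. For an arbitrary left $B$-module $X$, put $X'=H\otimes_BX$. We have embeddings of $B$-modules
\[
X\subset X'=X'\otimes\bk\subset X'\otimes M\otimes N\subset(X'\otimes M)\otimes C.
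\]
The last module has projective dimension at most $e$ by Lemma \ref{lem:free}. If $X$ is injective, the embedding splits. In particular, the injective left module $B^*=\Hom_\bk(B,\bk)$ has projective dimension at most $e$.

For a finitely generated right module $Y'$ we have $\Ext^i_B(Y',B)^*\cong\Tor_i^B(Y',B^*)$, and this vanishes for $i>e$. So the right injective dimension of $B$ is at most $e$. It is at least $e$ because $\Ext^e_B(Y,B)\ne0$.
\end{proof}

\section{Duality in the presence of a polynomial identity}\label{sec:PI}

In this section $B\subset H$ is a quantum homogeneous space with $B$ noetherian and PI. Nothing further is assumed about $H$. These hypotheses pass to $B_F\subset H_F$ for every finitely generated field extension $F$ of $\bk$. Given a prime $P$ of $B$, we use the notation $Z$, $L$, $Q$ of Section \ref{ss:PI}.

\subsection{Generic points}

\begin{lem}\label{lem:fg}
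For every prime $P$, the field $L$ is finitely generated over $\bk$.
\end{lem}

\begin{proof}
Choose a finite-dimensional left coideal $V\subset B$ containing generators of the right ideal $B^+$. It generates a left coideal subalgebra $A$ with $B^+=A^+B$. The linear map
\[
\lambda\colon B\to H\otimes_AB,\qquad \lambda(b)=S(b_1)\otimes b_2,
\]
satisfies $\lambda(ab)=S(b_1)S(a_1)a_2\otimes b_2=\epsilon(a)\lambda(b)$ for $a\in A$. So it vanishes on $B^+$, and $\lambda(b)=\epsilon(b)\,1\otimes1$. Therefore
\[
1\otimes b=b_1\lambda(b_2)=b\otimes1
\]
in $H\otimes_AB$. This equality also holds in $B\otimes_AB$, which embeds into $H\otimes_AB$. It follows that two algebra homomorphisms from $B$ that agree on $A$ are equal.

Choose an $L$-basis of $Q$ containing $1$. Let $L_0\subset L$ be generated over $\bk$ by the structure constants of $Q$ and by the coordinates of the images of a basis of $V$. The $L_0$-span $Q_0$ of the chosen basis of $Q$ is a subalgebra containing the image of $A$, and $Q=Q_0\otimes_{L_0}L$. The two natural homomorphisms
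\[
Q\rightrightarrows Q_0\otimes_{L_0}L\otimes_{L_0}L
\]
have equalizer $Q_0$. They agree on the image of $A$, hence on $B/P$. Thus $B/P\subset Q_0$, so $Z\subset L_0$ and $L=L_0$.
\end{proof}

Let $e=e(P)$ be the transcendence degree of $L$ over $\bk$. Choose a transcendence basis $z_1,\dots,z_e\in Z$ and put
\[
\bk[z]=\bk[z_1,\dots,z_e],\qquad F=\bk(z_1,\dots,z_e).
\]
By Lemma \ref{lem:fg}, $Q$ is finite-dimensional over $F$. The domain $Z\otimes_{\bk[z]}F$ is finite-dimensional over $F$, so it equals $L$. Hence $Q=(B/P)\otimes_{\bk[z]}F$, and we regard $Q$ as a finite-dimensional right $B_F$-module.

Viewing $B/P$ as a right module, put
\[
N^i(P)=\Ext^i_B(B/P,B).
\]
This is a finitely generated left $B$-module on which $\bk[z]$ acts by endomorphisms. Its $\bk[z]$-torsion submodule is therefore killed by a single nonzero element of $\bk[z]$. For $0\ne c\in\bk[z]$ we have an exact sequence
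\begin{equation}\label{eq:c}
0\to B/P\xrightarrow{\ c\ }B/P\to X_c\to0,
\end{equation}
in which the annihilator of $X_c$ strictly contains $P$.

\begin{lem}\label{lem:koszul}
For every $i\in\mathbb Z$ there is an isomorphism of $F$-vector spaces
\[
\Ext^{i+e}_{B_F}(Q,B_F)\cong N^i(P)\otimes_{\bk[z]}F.
\]
\end{lem}

\begin{proof}
Put $\zeta_l=z_l\otimes1-1\otimes z_l\in\bk[z]\otimes F$. For any $\bk[z]$-module $N$, each $\zeta_l$ acts injectively on $(N\otimes F)/(\zeta_1,\dots,\zeta_{l-1})$, and the quotient by all the $\zeta_l$ is $N\otimes_{\bk[z]}F$. Indeed, this is clear with $\bk[z]$ in place of $F$, and localization is exact.

Let $Y_l=((B/P)\otimes F)/(\zeta_1,\dots,\zeta_l)$. Then $Y_e=Q$ and there are exact sequences
\[
0\to Y_{l-1}\xrightarrow{\ \zeta_l\ }Y_{l-1}\to Y_l\to0.
\]
We claim that, as modules over $\bk[z]\otimes F$,
\[
\Ext^{i+l}_{B_F}(Y_l,B_F)\cong(N^i(P)\otimes F)/(\zeta_1,\dots,\zeta_l)\quad\text{for all }i.
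\]
For $l=0$ this is flat base change. If it holds for $l-1$, then $\zeta_l$ is injective on every $\Ext^*_{B_F}(Y_{l-1},B_F)$, and the long exact sequence gives the claim for $l$. Now take $l=e$.
\end{proof}

The next finiteness statement belongs to the circle of results in \cite[Section 3]{SZ}. In our setting it has a short direct proof.

\begin{lem}\label{lem:finite}
If $Y$ is a finite-dimensional right $B$-module and $X$ is a finitely generated one, then every $\Ext^i_B(Y,X)$ is finite-dimensional.
\end{lem}

\begin{proof}
By Lemma \ref{lem:induction} we may assume that $X=B/P$ and that the statement holds for the modules $X_c$. If $e(P)=0$, then $X$ is finite-dimensional and the claim is clear, since $Y$ has a resolution by finitely generated free modules.

Let $e(P)>0$. Resolving the left module $B/P$ by finitely generated free modules, we see that $\Tor^B_i(Y,B/P)$ is finite-dimensional over $\bk$. So it is $\bk[z]$-torsion, and $\Tor_i^B(Y,Q)=0$. Since $Q\cong\Hom_F(Q,F)$ as right $Q$-modules, we obtain
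\[
\Ext^i_B(Y,B/P)\otimes_{\bk[z]}F\cong\Ext^i_B(Y,Q)\cong\Hom_F\big(\Tor^B_i(Y,Q),F\big)=0.
\]
Now $\Ext^i_B(Y,B/P)$ is a finitely generated left $B/P$-module, so it is killed by some nonzero $c\in\bk[z]$. By \eqref{eq:c} it embeds into $\Ext^i_B(Y,X_c)$, which is finite-dimensional.
\end{proof}

\subsection{The Gorenstein property}

\begin{prop}\label{prop:fd}
There is an integer $d\ge0$ such that the following holds for every finitely generated field extension $E$ of $\bk$. The algebra $B_E$ has injective dimension $d$ on both sides. For every nonzero finite-dimensional left or right $B_E$-module $Y$, the space $\Ext^i_{B_E}(Y,B_E)$ vanishes for $i\ne d$, and is nonzero and finite-dimensional for $i=d$.
\end{prop}

\begin{proof}
Let $P$ be maximal among the annihilators of nonzero right ideals of $B$; it is prime. Put $d=e(P)$. Then
\[
N^0(P)=\{b\in B:bP=0\}
\]
is a nonzero finitely generated right $B/P$-module. A nonzero element of $Z$ acts on it injectively, since its kernel is a right ideal with annihilator strictly containing $P$. Hence $N^0(P)\otimes_{\bk[z]}F$ is nonzero and finite-dimensional over $F$. By Lemma \ref{lem:koszul}, the $B_F$-module $Q$ has grade $d$, and $\Ext^d_{B_F}(Q,B_F)$ is finite-dimensional.

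Given $E$, choose a finitely generated extension $E'$ of $\bk$ containing $E$ and $F$. The functors $\Ext^i$ commute with extension of scalars when the first argument is finitely generated. So Proposition \ref{prop:criterion}, applied to $Q\otimes_FE'$, shows that $B_{E'}$ has right injective dimension $d$. It follows that the right injective dimension of $B_E$ is at most $d$. By symmetry there is an integer $d'$ with the corresponding properties on the left. In particular, \eqref{eq:bidual} holds over $B_E$.

Let $Y$ be a nonzero finite-dimensional right $B_E$-module. Its grade is finite by \eqref{eq:bidual}, and all $\Ext^i_{B_E}(Y,B_E)$ are finite-dimensional by Lemma \ref{lem:finite}, applied over $E$. Proposition \ref{prop:criterion}, applied to $Y\otimes_EE'$, now gives $j(Y)=d$. This proves the assertion about $Y$. Taking for $Y$ the trivial module, we see that the right injective dimension of $B_E$ is exactly $d$.

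The same statements hold on the left with $d'$. The right-hand side of \eqref{eq:bidual} for $Y$ is then concentrated in degree $d'-d$, so $d'=d$.
\end{proof}

For a finitely generated left or right $B$-module $X$, put
\[
\delta(X)=\sup\{e(P):P\supset\ann X\text{ prime}\},\qquad \delta(0)=-\infty.
\]
A prime contains $\ann X$ if and only if it contains $\ann X'$ or $\ann(X/X')$, where $X'\subset X$ is any submodule. Hence
\begin{equation}\label{eq:exact}
\delta(X)=\max\{\delta(X'),\delta(X/X')\}.
\end{equation}

\begin{theorem}\label{thm:qhs}
Let $B$ be a noetherian PI quantum homogeneous space. Then $B$ is Auslander--Gorenstein. If $d$ is its injective dimension, then:
\begin{enumerate}
\item $j(X)+\delta(X)=d$ for every nonzero finitely generated left or right module $X$;
\item the functor $\Ext^i_B(-,B)$ vanishes on finite-dimensional modules for $i\ne d$, and for $i=d$ it is an exact duality between finite-dimensional left and right modules.
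\end{enumerate}
\end{theorem}

\begin{proof}
The finiteness of $d$ and statement (2) follow from Proposition \ref{prop:fd} and \eqref{eq:bidual}. Combining Proposition \ref{prop:fd} with Lemma \ref{lem:koszul}, we also find that, for every prime $P$,
\begin{equation}\label{eq:generic}
N^i(P)\otimes_{\bk[z]}F\ \text{ is finite-dimensional over $F$, and zero unless } i=d-e(P).
\end{equation}
We will deduce two inequalities for a finitely generated module $X$:
\begin{equation}\label{eq:two}
j(X)\ge d-\delta(X),\qquad \delta\big(\Ext^i_B(X,B)\big)\le d-i\quad\text{for all }i.
\end{equation}
By symmetry it is enough to treat right modules.

For the first inequality, fix an integer $s$. Let $\cX$ consist of the modules $X$ for which $\delta(X)>s$ or $j(X)\ge d-s$, and let $\cX'$ consist of the modules all of whose direct summands lie in $\cX$. Rather than work with $\cX'$, it is convenient to fix an ideal $I$ with $\delta(B/I)\le s$ and apply Lemma \ref{lem:induction} to the algebra $B/I$ and the class of its modules having grade at least $d-s$ over $B$. This class is closed under extensions and direct summands. Let $P\supset I$ be prime and $i<d-s$. Then $i<d-e(P)$, so by \eqref{eq:generic} the module $N^i(P)$ is killed by some nonzero $c\in\bk[z]$. By \eqref{eq:c} it is a quotient of $\Ext^i_B(X_c,B)$, which vanishes by the inductive hypothesis. Taking $I=\ann X$ and $s=\delta(X)$ proves the first inequality.

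For the second, apply Lemma \ref{lem:induction} to the class of modules satisfying it for all $i$. This class is closed under extensions and direct summands by \eqref{eq:exact}. Let $P$ be prime and $N=N^i(P)$. Let $T\subset N$ be the $\bk[z]$-torsion submodule, and choose $0\ne c\in\bk[z]$ with $cT=0$. Then $T\cap cN=0$, so \eqref{eq:c} gives embeddings
\[
T\subset N/cN\subset\Ext^{i+1}_B(X_c,B).
\]
Hence $\delta(T)\le d-i-1$. The quotient $N/T$ vanishes unless $i=d-e(P)$. In that case, let $I$ be its annihilator. By \eqref{eq:generic}, $B/I$ embeds into a matrix algebra $\Mat_n(F)$. Comparing Gelfand--Kirillov dimensions over $\bk$, we get for every prime $P'\supset I$
\[
e(P')\le\GK B/P'\le\GK\Mat_n(F)=e(P).
\]
Thus $\delta(N/T)\le d-i$, and \eqref{eq:two} is proved.

If $N\subset\Ext^i_B(X,B)$ is a submodule, then \eqref{eq:exact} and \eqref{eq:two} give $j(N)\ge d-\delta(N)\ge i$. This is the Auslander condition. Finally, by \eqref{eq:bidual}, $X$ has a finite filtration whose factors are subquotients of the modules $\Ext^i_B(\Ext^i_B(X,B),B)$ with $i\ge j(X)$. So $\delta(X)\le d-j(X)$, which together with \eqref{eq:two} proves (1).
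\end{proof}

\subsection{Simple modules}

\begin{prop}\label{prop:affine}
The algebra $B$ is contained in an affine subalgebra of $H$. If $\bk$ is uncountable, then every simple $B$-module is finite-dimensional.
\end{prop}

\begin{proof}
Let $P$ be maximal among the annihilators of nonzero left ideals, and put $J=\{b\in B:Pb=0\}$. This is a nonzero two-sided ideal. As in the proof of Proposition \ref{prop:fd}, nonzero elements of $Z$ act on it injectively. Write $J=\sum_{i=1}^sBy_i$ with $y_1\ne0$.

By Lemma \ref{lem:fg} there is an affine subalgebra $Z_0\subset Z$ with fraction field $L$. Choose a finite-dimensional left coideal $V\subset B$ that contains the $y_i$ and whose image in $B/P$ contains generators of $Z_0$ and an $L$-basis of $Q$. Let $A$ be the subalgebra generated by $V$. Any finite subset of $Q$ is carried into the image of $A$ by some nonzero element of $Z_0$.

Let $W\subset B$ be a finite-dimensional left coideal with basis $(w_l)$. Since $J$ is an ideal, we can write $y_1w_l=\sum_ib_{li}y_i$ with $b_{li}\in B$. Choose $c\in A$, lifting a nonzero element of $Z_0$, such that all $cb_{li}$ lie in $A+P$. Then $x=cy_1$ is a nonzero element of $A$, and $xW\subset A$.

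Choose a finite-dimensional subspace $C\subset H$ with $\Delta(V)\subset C\otimes V$, and let $A'$ be the subalgebra it generates. Lemma \ref{lem:denom} gives $W\subset S(A')A$. As $W$ was arbitrary, $B$ lies in the subalgebra generated by $S(C)$ and $V$.

In particular, $B$ has at most countable dimension. If $P$ is now the annihilator of a simple module, then $B/P=Q$, so $L$ has at most countable dimension. For uncountable $\bk$ this forces $L$ to be algebraic over $\bk$. By Lemma \ref{lem:fg}, $L$ and hence $Q$ are finite-dimensional.
\end{proof}

\section{Dualizing modules for braided Hopf algebras}\label{sec:braided}

For a quantum homogeneous space, Theorem \ref{thm:qhs} shows that $\Ext^d_B(\bk,B)$ is a simple module. To see that it is one-dimensional for a braided Hopf algebra, we use the action of the base.

\begin{lem}\label{lem:extend}
Let $R$ be a braided Hopf algebra over $K$ with $S_K$ bijective, and regard $\bk$ as a left $R$-module. Then the right $R$-action on $\Ext^i_R(\bk,R)$ extends to a right action of $R\#K$.
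\end{lem}

\begin{proof}
Compute $\Ext^*_R(\bk,R)$ by the standard complex $\Hom(R^{\otimes n},R)$, with differential
\begin{align*}
(\partial f)(r_0,\dots,r_n)={}&r_0f(r_1,\dots,r_n)+\sum_{l=1}^n(-1)^lf(r_0,\dots,r_{l-1}r_l,\dots,r_n)\\
&+(-1)^{n+1}f(r_0,\dots,r_{n-1})\epsilon(r_n).
\end{align*}
The right action is $(fr)(x)=f(x)r$. Let $K$ act diagonally on $R^{\otimes n}$, and on cochains by
\[
(g\cdot f)(x)=g_2\cdot f\big(S^{-1}(g_1)\cdot x\big).
\]
Every term of $\partial$ except the first is precomposition with a $K$-linear map, so it commutes with this action. So does the first term, because
\[
g_3\cdot\Big(\big(S^{-1}(g_2)\cdot r\big)\,f\big(S^{-1}(g_1)\cdot x\big)\Big)=r\,(g\cdot f)(x).
\]
We also have $g\cdot(fr)=(g_1\cdot f)(g_2\cdot r)$. The right action $fg:=S^{-1}(g)\cdot f$ therefore satisfies
\[
\big(f(g_1\cdot r)\big)g_2=\big(S^{-1}(g_3)\cdot f\big)\big(S^{-1}(g_2)g_1\cdot r\big)=(fg)r.
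\]
This is the commutation relation of \eqref{eq:boson}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a noetherian PI braided Hopf algebra satisfying Hypothesis {\rm(K)}.
\begin{enumerate}
\item The algebra $R$ is Auslander--Gorenstein and AS-Gorenstein, and it has properties {\rm(1)} and {\rm(2)} of Theorem \ref{thm:qhs}.
\item If $K$ acts locally finitely, then $R$ is affine.
\item If $K$ acts locally finitely or $\bk$ is uncountable, then all simple $R$-modules are finite-dimensional. Thus, for every simple left or right module $Y$, the module $\Ext^i_R(Y,R)$ is simple when $i$ is the injective dimension of $R$, and is zero otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:base} we may assume that $S_K$ is bijective; this preserves local finiteness of the action. By Theorem \ref{thm:antipode}, the antipode of $H=R\#K$ is bijective. Since $H$ is free over $R$ on both sides, $R$ is a quantum homogeneous space, and Theorem \ref{thm:qhs} applies.

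For (1), it remains to find the dimensions of
\[
M=\Ext^d_R({}_R\bk,{}_RR)\quad\text{and}\quad M'=\Ext^d_R(\bk_R,R_R).
\]
Both are finite-dimensional, and $M$ is a right $H$-module by Lemma \ref{lem:extend}. Since $S_H$ is bijective, $M$ has duals on both sides in the monoidal category of right $H$-modules. Hence the functor $M\otimes-$ on right $R$-modules has an exact right adjoint $M^\vee\otimes-$, where $M^\vee$ is one of these duals. The right-hand version of Lemma \ref{lem:free} shows that $M^\vee\otimes R$ is free of rank $\dim M$. Using \eqref{eq:bidual}, we obtain isomorphisms of vector spaces
\[
\bk\cong\Ext^d_R(M,R)\cong\Ext^d_R(\bk_R,M^\vee\otimes R)\cong(M')^{\oplus\dim M}.
\]
Therefore $\dim M=\dim M'=1$.

For (2), Proposition \ref{prop:affine} places $R$ inside an affine subalgebra of $H$. Its generators lie in $WK$ for some finite-dimensional $K$-submodule $W\subset R$. The subalgebra $R_0$ generated by $W$ is $K$-stable, so $R_0K$ is a subalgebra of $H$. Hence $R=R\cap R_0K=R_0$.

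Simple modules over an affine PI algebra are finite-dimensional, by Kaplansky's theorem and the Artin--Tate lemma \cite[Chapter 13]{MR}. So (3) follows from (2), Proposition \ref{prop:affine} and Theorem \ref{thm:qhs}(2).
\end{proof}

\begin{rem}\label{rem:open}
We do not know whether $R$ in Theorem \ref{thm:main} must be affine when the action of $K$ is not locally finite. If, in addition, $\bk$ is countable, we have not excluded infinite-dimensional simple modules. In this one case the duality of part (3) is established for the finite-dimensional simple modules only; part (1) is unaffected.

It is also asked in \cite{Br} whether a one-sided noetherian braided Hopf algebra is noetherian. Theorem \ref{thm:antipode} does not decide this, since $S_R$ identifies $R$ with its braided opposite rather than with $R^{\mathrm{op}}$.
\end{rem}

\section{Examples}

\begin{example}
Let $\Gamma$ be a group with a central element $g$ and a character $\chi$. Then $R=\bk[x]$ is a braided Hopf algebra over $\bk\Gamma$, where $x$ is primitive, has degree $g$ and transforms by $\chi$. In the bosonization we have $gx=\chi(g)xg$. So $R\#\bk\Gamma$ is not PI if $\chi(g)$ has infinite order, and it is not noetherian if $\bk\Gamma$ is not. Thus even the simplest algebras covered by Theorem \ref{thm:main} can have a bosonization with neither property. Here $d=1$, and the action of $\Gamma$ on cochains defined in Lemma \ref{lem:extend} induces the character $\chi^{-1}$ on the dualizing module.
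\end{example}

\begin{example}
Unlike classical homogeneous spaces, commutative quantum homogeneous spaces can be singular: Kr\"ahmer and Tabiri \cite{KT} showed that the nodal cubic is one. Theorem \ref{thm:qhs} says that their singularities are always Gorenstein. So neither $\bk[x,y,z]/(xy,yz,zx)$ nor $\bk[t^3,t^4,t^5]$ is a quantum homogeneous space of any Hopf algebra. The second algebra is a coideal subalgebra of the group algebra $\bk[t^{\pm1}]$, which is flat over it. Hence faithful flatness cannot be replaced by flatness in Theorem \ref{thm:qhs}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Br} \emph{Bijectivity of the antipode and Gorenstein properties of noetherian braided Hopf algebras}, preprint, arXiv:2612.12991 (2026).

\bibitem{BG} K.~A. Brown and K.~R. Goodearl, \emph{Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension}, J. Algebra \textbf{198} (1997), 240--265.

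\bibitem{Far} F.~T. Farrell, \emph{Poincar\'e duality and groups of type {\rm(FP)}}, Comment. Math. Helv. \textbf{50} (1975), 187--195.

\bibitem{GG} T.~V. Gedrich and K.~W. Gruenberg, \emph{Complete cohomological functors on groups}, Topology Appl. \textbf{25} (1987), 203--223.

\bibitem{Ike} B.~M. Ikenaga, \emph{Homological dimension and Farrell cohomology}, J. Algebra \textbf{87} (1984), 422--457.

\bibitem{Kr} U. Kr\"ahmer, \emph{On the Hochschild (co)homology of quantum homogeneous spaces}, Israel J. Math. \textbf{189} (2012), 237--266.

\bibitem{KT} U. Kr\"ahmer and A. Tabiri, \emph{The nodal cubic is a quantum homogeneous space}, Algebr. Represent. Theory \textbf{20} (2017), 655--658.

\bibitem{LT} A. Lazarev and R. Tang, \emph{Duality for graded Lie algebras}, preprint, arXiv:2601.16375 (2026).

\bibitem{Maj} S. Majid, \emph{Cross products by braided groups and bosonization}, J. Algebra \textbf{163} (1994), 165--190.

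\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian rings}, Graduate Studies in Mathematics \textbf{30}, Amer. Math. Soc., 2001.

\bibitem{Rad} D.~E. Radford, \emph{The structure of Hopf algebras with a projection}, J. Algebra \textbf{92} (1985), 322--347.

\bibitem{Sch} P. Schauenburg, \emph{Faithful flatness over Hopf subalgebras: counterexamples}, in: Interactions between ring theory and representations of algebras, Lecture Notes in Pure and Appl. Math. \textbf{210}, Dekker, 2000, 331--344.

\bibitem{Sk} S. Skryabin, \emph{New results on the bijectivity of antipode of a Hopf algebra}, J. Algebra \textbf{306} (2006), 622--633.

\bibitem{SZ} J.~T. Stafford and J.~J. Zhang, \emph{Homological properties of (graded) Noetherian PI rings}, J. Algebra \textbf{168} (1994), 988--1026.

\bibitem{WZ} Q.-S. Wu and J.~J. Zhang, \emph{Noetherian PI Hopf algebras are Gorenstein}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1043--1066.

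\end{thebibliography}
\end{document}
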